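\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{specthm}{Theorem}
\renewcommand{\thespecthm}{\Alph{specthm}}
\newtheorem{speccor}[specthm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{S}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
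\newcommand{\Gt}{\widetilde{G}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generically free representations: optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05 (primary); 17B10, 14L24 (secondary)}

\begin{abstract}
Let $G$ be a simple algebraic group with Lie algebra $\g$, in a characteristic that is not special. Garibaldi and Guralnick showed that $\g$ acts virtually freely on every sufficiently large representation without $[\g,\g]$-invariants. We find the exact threshold for every type and every such characteristic, both for the Lie algebra and for the stabilizer as a group scheme. It never exceeds $2\dim G$, and $2$ is the best constant, which answers a question of theirs. We also bound the codimension of an eigenspace of an element of an irreducible linear group from below, in terms of the dimension of its conjugacy class. This gives a bound of $2 \dim G$ for semisimple groups in every characteristic.
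\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Let $G$ be a simple linear algebraic group over an algebraically closed field $k$ of characteristic $p \ge 0$, let $\g := \Lie(G)$, and let $\rho \colon G \to \GL(V)$ be a representation. If $V$ is large, one expects a generic vector of $V$ to be fixed only by the kernel of $\rho$. For $p = 0$ the exceptions were classified in \cite{Elashvili} and \cite{APopov}. For irreducible $V$ and any $p$ they were classified in \cite{GL}, \cite{GG2}, and \cite{GG3}.

For reducible $V$ in positive characteristic, the known results are bounds on the dimension. Garibaldi and Guralnick \cite[Th.~A]{GG1} proved that, if $p$ is not special for $G$ and $V$ has a subquotient $X$ with $X^{[\g,\g]} = 0$ and $\dim X > b(G)$, then $\g_v = \ker \mathrm{d}\rho$ for generic $v \in V$. For $p \ne 2$, their $b(G)$ is about $2.25 \dim G$ in type $A$, $3 \dim G$ in type $C$, and $4 \dim G$ in types $B$ and $D$; for $E_8$ it is $1200$. Later work of Burness, Gerhardt, and Guralnick (\cite{Gerhardt}, \cite{BGG1}, \cite{BGG2}) showed that $G_v(k) = 1$ for faithful $V$ once $\dim V/V^G$ exceeds about $2.25 \dim G$ (classical types) or $3(\dim G - \rank G)$ (exceptional types). They deduced that $G_v$ is trivial as a group scheme under essentially the bounds of \cite{GG1}. We determine the best possible bounds for $\g_v$ and for the group scheme $G_v$.

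Let $\beta(G)$ be as in Table \ref{main.table}. Put $\beta'(G) := \beta(G)$, except that in type $A_1$ we put $\beta'(G) := 5$ if $p \ne 2$ and $\beta'(G) := 4$ if $p = 2$, and in type $A_2$ with $p \ne 2, 3$ we put $\beta'(G) := 12$.

\begin{specthm} \label{MT}
Let $G$ be simple, with $p$ not special for $G$. Let $\rho \colon G \to \GL(V)$ be a representation, and let $X$ be a $G$-subquotient of $V$ with $X^{[\g,\g]} = 0$.
\begin{enumerate}
\item \label{MT.lie} If $\dim X > \beta(G)$, then $\g_v = \ker \mathrm{d}\rho$ for generic $v \in V$.
\item \label{MT.gp} If $\dim X > \beta'(G)$, then $G_v = \ker \rho$ as group schemes for generic $v \in V$.
\item \label{MT.sharp} Both bounds are optimal. For each type and each $p$ that is not special, there are a group $G$ of that type and a module $V = X$ of dimension $\beta(G)$, resp.\ $\beta'(G)$, for which the conclusion of \eqref{MT.lie}, resp.\ \eqref{MT.gp}, fails.
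\end{enumerate}
\end{specthm}

\begin{table}[t]
\begin{tabular}{c|c|l||c|r|l}
\multicolumn{3}{c||}{$G$ classical}&\multicolumn{3}{c}{$G$ exceptional}\\
type&$\beta(G)$&exceptions&type&$\beta(G)$&exceptions\\ \hline
$A_1$&3&2 if $p=2$; 4 if $p=3$&$G_2$&14&28 if $p=2$\\
$A_2$&9&12 if $p=2$; 14 if $p=3$&$F_4$&52&\\
$A_3$&24&28 if $p=2$&$E_6$&81&\\
$A_\ell$ ($\ell \ge 4$)&$2\ell^2+\ell-1$&&$E_7$&133&\\
$B_\ell$ ($\ell \ge 2$)&$4\ell^2-1$&&$E_8$&248&\\
$C_\ell$ ($\ell \ge 3$)&$4\ell^2-2\ell$&&&&\\
$D_\ell$ ($\ell \ge 4$)&$4\ell^2-4\ell$&52 if $\ell = 4$, $p=2$&&&
\end{tabular}
\medskip
\caption{The optimal bound $\beta(G)$ in Theorem \ref{MT}.} \label{main.table}
\end{table}

In \cite[\S15]{GG1}, Garibaldi and Guralnick ask for the least $c$ such that $c \dim G$ can serve as the bound, for the Lie algebra and for the group scheme, and in particular whether $c = 2$ works.

\begin{speccor} \label{two}
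Both conclusions of Theorem \ref{MT} hold whenever $\dim X > 2 \dim G$. For neither of them can $2$ be replaced by a smaller constant, even if $p$ is fixed.
\end{speccor}

Theorem \ref{MT} fails in special characteristic, whatever the bound \cite{GG3}. But if the size of $V$ is measured by its composition factors, the constant $2$ works with no restriction on $p$, and $G$ need not be simple. (An analogue for semisimple groups is also requested in \cite[\S15]{GG1}.)

\begin{specthm} \label{MT.ss}
Let $G$ be semisimple, in any characteristic, and let $\rho \colon G \to \GL(V)$ be a representation. Suppose that those composition factors of $V$ on which $G$ acts with central scheme-theoretic kernel have total dimension greater than $2 \dim G$. Then $G_v = \ker \rho$ as group schemes for generic $v \in V$.
\end{specthm}

In particular, a faithful irreducible representation of a semisimple group $G$ is generically free as soon as its dimension exceeds $2\dim G$. We do not determine optimal bounds type by type in the setting of Theorem \ref{MT.ss}.

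\subsection*{Remarks on the proof}
The bounds of \cite{GG1} and \cite{BGG2} come from counting how many conjugates of an element $z$ are needed to generate. That count is an integer, and rounding it up loses information. Theorem \ref{MT.ss} rests instead on the inequality
\[
\frac{\codim L^z}{\dim L} \ge \frac{\dim z^G}{2 \dim G}
\]
for faithful irreducible $L$ (Theorem \ref{eigen}). Its proof has no case analysis and combines three ideas from the study of tensors. Tangent spaces to determinantal varieties have small slice rank \cite{CM}; tensors of small slice rank are unstable \cite{BCC}; and Kempf's theorem \cite{Kempf} prevents a tensor with irreducible symmetry from being unstable, cf.~\cite{BI}.

For the exact values in Theorem \ref{MT} we cut $X$ into ``layers'', each having just one composition factor on which $[\g,\g]$ acts nontrivially. For the classical groups we prove a sharper inequality of the same shape for each small layer. This part of the paper uses the published classification of generic stabilizers of irreducible modules, some of which relies on computer calculations. Theorem \ref{MT.ss} does not use it.

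\subsection*{Notation}
Our statements are insensitive to enlarging $k$, so we assume that $k$ is uncountable. The \emph{special} characteristics are $p = 2$ for types $B_\ell$, $C_\ell$ ($\ell \ge 2$), and $F_4$, and $p = 3$ for $G_2$. Kernels, stabilizers, and the center $Z(G)$ are group schemes, and a subset of $\g$ is \emph{central} if it lies in $\Lie(Z(G))$. We say that $G$, resp.\ $\g$, acts \emph{generically freely} on $V$ if $G_v = 1$, resp.\ $\g_v = 0$, for all $v$ in a dense open subset. These conditions on $v$ are constructible, so on a direct sum they can be checked by choosing generic vectors in one summand at a time.

Fix a maximal torus $T$ with Lie algebra $\tor$. We write $\Phi$ for the roots, $\alpha_1, \ldots, \alpha_\ell$ for the simple roots in Bourbaki's numbering, and $\Lambda$ for the weight lattice. If $\Phi$ is simply laced, all roots count as short. The root elements of $\g$ and $G$ are $x_\alpha$ and $u_\alpha(t)$. The irreducible and induced modules of highest weight $\la$ are $L(\la)$ and $H^0(\la)$. The natural module of a classical group is $W$, and $\Gamma^2 W$ is the module of symmetric tensors in $W \otimes W$, so $\Gamma^2 W \cong \Sym^2 W$ if $p \ne 2$. A superscript $[q]$ denotes a Frobenius twist.

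For $z$ in $G(k)$ or in $\g$, let $V^z$ be the subspace fixed, resp.\ killed, by $z$, and put
\[
r_V(z) := \dim V - \dim V^z, \qquad d(z) := \dim z^G.
\]
Put $d^*(z) := d(z) - 1$ if $z \in \g$ is nilpotent, and $d^*(z) := d(z)$ otherwise.

\section{Key inequalities} \label{key.sec}

\subsection*{Witnesses}
Let $G$ be semisimple. We consider elements $z$ of two kinds:
\begin{itemize}
\item semisimple elements of finite order in $G(k)$, and elements $\mathrm{d}\tau(1) \in \g$ for cocharacters $\tau$ (for $p > 0$ the latter are the elements with $z^{[p]} = z$);
\item unipotent elements of $G(k)$ and nilpotent elements of $\g$, where for $p > 0$ we require $z^p = 1$, resp.\ $z^{[p]} = 0$.
\end{itemize}
A \emph{witness} for $V$ is a noncentral $z$ of either kind such that $G \cdot V^z$ is dense in $V$. Note that $d^*(z) > 0$ for a witness. The next lemma is standard; compare \cite[\S1]{GG1}.

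\begin{lem} \label{witness}
Suppose $G$ acts faithfully on $V$. If $G$ does not act generically freely, then $V$ has a witness. If $\g$ does not act generically freely, then $V$ has a witness in $\g$. Every witness satisfies $r_V(z) \le d^*(z)$.
\end{lem}

\begin{proof}
As $Z(G)$ is diagonalizable, $Z(G)_v = 1$ for generic $v$. For such $v$, if $G_v(k) \ne 1$, then $G_v(k)$ contains a noncentral element of one of the two kinds, and likewise for $\g_v$. These elements form countably many classes and $k$ is uncountable, which gives the first two claims. Finally, $\dim G \cdot V^z \le d(z) + \dim V^z$. A nilpotent class is stable under $k^\times$, and $V^{cz} = V^z$ for $c \in k^\times$, so in that case the bound drops by one.
\end{proof}

We always conjugate a semisimple $z$ into $T$ or $\tor$. A weight $\mu$ \emph{vanishes} at $z$ if $\mu(z) = 1$, resp.\ $\mathrm{d}\mu(z) = 0$. Thus $d(z)$ counts the nonvanishing roots, and $r_V(z)$ counts the nonvanishing weights of $V$ with multiplicity.

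Three elementary facts will be used without comment. First, $r_V(z) \ge r_U(z) + r_{V/U}(z)$ for a $z$-stable subspace $U$. Second, $r_V(z) \ge r_V(z')$ for $z'$ in the closure of $z^G$. Third, $r_V(u_\alpha(1)) \ge r_V(x_\alpha)$, because the $u_\alpha(t)$ with $t \ne 0$ are conjugate and $(u_\alpha(t) - 1)/t$ specializes to $x_\alpha$ at $t = 0$.

\subsection*{Eigenspaces in an irreducible module}

\begin{lem} \label{slice}
Let $H \subseteq \GL(L)$ be a group acting irreducibly on $L$, and let $R \subseteq \End(L)$ be a nonzero subspace stable under conjugation by $H$. If $S \subseteq R$ and $A, B \subseteq L$ are subspaces with $SA \subseteq B$, then
\[
\frac{\dim S}{\dim R} \le \frac{\codim A + \dim B}{\dim L}.
\]
\end{lem}

\begin{proof}
Put $n := \dim L$, $m := \dim R$, $a := \codim A$, and $b := \dim B$. Let $\SL(L) \times \SL(L)$ act on $\End(L)$ by $(g,h)y = gyh^{-1}$, and let $w \in \wedge^m \End(L)$ span $\wedge^m R$.

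We claim that $0$ is not in the closure of the orbit of $w$. Otherwise, by Kempf's theorem \cite[Th.~3.4, Cor.~3.5]{Kempf}, the stabilizer of the line $kw$ lies in a proper parabolic subgroup $P_1 \times P_2$. That stabilizer contains a scalar multiple of $(h,h)$ for each $h \in H$. As one of the $P_i$ is proper, this contradicts irreducibility.

Choose complements to $A$ and to $B$. Let $\sigma(t) \in \SL(L)$ act as $t^{n-b}$ on $B$ and as $t^{-b}$ on its complement. Let $\tau(t) \in \SL(L)$ act as $t^{-a}$ on $A$ and as $t^{n-a}$ on its complement. The weights of $y \mapsto \sigma(t) y \tau(t)$ on $\End(L)$ are at least $-(a+b)$. Since $SA \subseteq B$, the elements of $S$ involve only weights at least $n - (a+b)$. Writing $w$ as the wedge of a basis of $R$ that extends a basis of $S$, we see that $w$ involves only weights at least $n \dim S - m(a+b)$. By the claim, this number is not positive.
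\end{proof}

\begin{lem} \label{tangent}
Let $H \subseteq \GL(L)$ be a smooth closed subgroup, let $z$ belong to $H(k)$ or to $\Lie(H)$, and let $c \in k$. Then
\[
\dim z^H \le \dim \{ y \in \Lie(H) \mid y \ker(z-c) \subseteq \im(z-c) \}.
\]
\end{lem}

\begin{proof}
Put $r := \rank(z-c)$. The minors of size $r+1$ of $z' - c$ vanish for all $z' \in z^H$. Differentiating them at $z$ shows that each tangent vector to the variety $z^H$ at $z$ maps $\ker(z-c)$ into $\im(z-c)$. If $z \in \Lie(H)$, the tangent space lies in $\Lie(H)$ and we are done. If $z \in H(k)$, it lies in $z \Lie(H)$, and we multiply by $z^{-1}$, which preserves $\im(z-c)$.
\end{proof}

The proof uses the whole tangent space of the class, so it does not matter whether the orbit map is separable. Applying Lemma \ref{slice} with $R = \Lie(H)$, $A = \ker(z-c)$, and $B = \im(z-c)$, we obtain:

\begin{thm} \label{eigen}
Let $H \subseteq \GL(L)$ be a smooth closed subgroup acting irreducibly on $L$. For every $z$ in $H(k)$ or $\Lie(H)$ and every $c \in k$,
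\[
\dim z^H \cdot \dim L \le 2 \dim H \cdot \rank(z-c).
\]
\end{thm}

Equality holds when $p \ne 2$, $H = \SO_{2\ell+1}$, $-z$ is a reflection, and $c = -1$.

\begin{proof}[Proof of Theorem \ref{MT.ss}]
The kernel of $\rho$ is central, so we may replace $G$ by its image and assume that $V$ is faithful. Suppose $z$ is a witness, and let $L$ be a composition factor with central kernel.

The map from $z^G$ to its image in $\End(L)$ has finite fibers. This is clear for $z \in G(k)$. For $z \in \g$, two elements of a fiber differ by a central element $y$. If $z$ is nilpotent or $p = 0$, then $y = 0$. Otherwise $y^{[p]} = y$, which leaves finitely many possibilities.

Theorem \ref{eigen} therefore gives $r_L(z) \ge d(z) \dim L / (2 \dim G)$. Summing over these $L$ gives $r_V(z) > d(z)$, contrary to Lemma \ref{witness}.
\end{proof}

\section{Interlude: passing to a graded module} \label{gr.sec}

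Let $G$ be semisimple, let $0 = V_0 \subseteq \cdots \subseteq V_m = V$ be a chain of submodules, and put $V' := \bigoplus V_i/V_{i-1}$. For $\g$, the next statement is \cite[Prop.~2.4]{GG1}. For $G$, compare the results on sections in \cite{GG4}; we include a proof.

\begin{prop} \label{gr}
If $\g$, resp.\ $G$, acts generically freely on $V'$, then it acts generically freely on $V$.
\end{prop}

\begin{proof}
Suppose $G$ acts generically freely on $V'$. Then generic orbits in $V'$ are closed. This is Popov's criterion \cite{VPopov}, and the following argument works in any characteristic.

As $G$ is connected and has no nontrivial characters, every $G$-stable hypersurface in $V'$ is cut out by an invariant, and $k(V')^G$ is the fraction field of $k[V']^G$. So a generic fiber of $V' \to \Spec k[V']^G$ has dimension $\dim G$. Let $D$ be the closed set of vectors with infinite stabilizer. Its components of codimension one miss a generic fiber, so $D$ meets a generic fiber in dimension at most $\dim G - 2$. The boundary of a generic orbit lies in such an intersection. Since the orbit is affine, its boundary is empty or has dimension $\dim G - 1$. Hence it is empty.

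Conjugating the action by a one-parameter subgroup of $\GL(V)$ that splits the chain gives an action of $G$ on $\mathbb{A}^1 \times V$ whose fiber is $V'$ over $0$ and is isomorphic to $V$ elsewhere. The points with closed orbit and finite stabilizer form an open set $\Omega$ on which $G$ acts properly \cite[Cor.~2.5 and App.~1]{GIT}. So the stabilizer group scheme is finite over $\Omega$, and by Nakayama's lemma the locus in $\Omega$ where it is trivial is open. That locus meets the fiber over $0$, so it also meets another fiber.
\end{proof}

\begin{cor} \label{gr.cor}
Suppose $G$ acts faithfully on $V$. Let $y$ be a generic vector in a direct summand of $V'$. If $\g_y$ is central, then $\g$ acts generically freely on $V$. If $G_y(k)$ is central too, then $G$ acts generically freely on $V$.
\end{cor}

\begin{proof}
The center $Z(G)$ has the same weights on $V'$ as on $V$, so it acts generically freely on $V'$. Now apply the proposition.
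\end{proof}

\section{Lemmas on the structure of $X$} \label{layer.sec}

From here through Section \ref{large.sec}, $G$ is simple, $p$ is not special, and we exclude type $A_1$ with $p = 2$. We fix a faithful module $X$ with $X^{[\g,\g]} = 0$ and aim to prove:
\begin{equation} \label{goal}
\parbox{4.2in}{If $G$ does not act generically freely on $X$, then $\dim X \le \beta'(G)$. If $\g$ does not act generically freely on $X$, then $\dim X \le \beta(G)$.}
\end{equation}
Outside types $A_1$ and $A_2$, the second sentence follows from the first.

Let $\Gt$ be the simply connected cover of $G$. Its Lie algebra $\gt$ is perfect and has image $[\g,\g]$ in $\g$ \cite[Lemma 3.1]{GG1}. Because $p$ is not special, $\gt$ is generated by the short root elements. Call an irreducible module \emph{active} if $\gt$ acts nontrivially on it. On an active module $G$ has central kernel, because a $G$-stable ideal of $\g$ is central or contains $[\g,\g]$.

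\subsection*{Layers}
A \emph{layer} is a module $M$ with $M^{\gt} = 0$ that has an irreducible submodule $L$ containing $\gt M$. Then $L$ is active and is the socle of $M$.

\begin{lem} \label{layer}
The module $X$ has a filtration whose quotients are layers. If $M$ is a layer with socle $L = L(\la)$, then:
\begin{enumerate}
\item \label{layer.E} $M$ embeds in the space $E(L)$ of $1$-cocycles $\gt \to L$, which is a layer for $\Gt$.
\item \label{layer.wt} Each weight of $M/L$ lies in $p\Lambda$ and has the form $\mu + \alpha$, with $\mu$ a weight of $L$ and $\alpha$ a short root.
\item \label{layer.H0} If $M/L$ has no nonzero weight, then $M$ embeds in $H^0(\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an irreducible submodule $L$ of $X$ and let $M$ be the preimage of $(X/L)^{\gt}$. Then $M$ is a layer, and $(X/M)^{\gt} = 0$ because $\gt$ is perfect. Induction gives the filtration.

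The embedding in \eqref{layer.E} sends $v$ to the cocycle $x \mapsto xv$. Identifying $L$ with the coboundaries, we have $x \cdot f = f(x)$ for $x \in \gt$ and $f \in E(L)$, so $E(L)$ is a layer. In \eqref{layer.wt}, the first claim holds because $\gt$ kills $M/L$. The second holds because each nonzero weight vector of $M$ is sent to a nonzero vector of $L$ by some short root element. In \eqref{layer.H0}, $\la$ is a maximal weight of $M$, so Frobenius reciprocity gives a map $M \to H^0(\la)$ that is nonzero on the socle.
\end{proof}

By Proposition \ref{gr}, it suffices to prove \eqref{goal} when \emph{$X$ is a direct sum of layers}, and we assume this. If $z$ is a witness for $X$ and every layer $M$ of $X$ satisfies
\begin{equation} \label{ratio}
d^*(z) \dim M \le b \cdot r_M(z)
\end{equation}
for some number $b$, then summing and using Lemma \ref{witness} gives $\dim X \le b$.

\subsection*{Small and adjoint socles}
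Call an active module $L$ \emph{large} if $\dim L > \dim G$, \emph{adjoint} if its highest weight is the highest root, and \emph{small} otherwise. By \cite{Luebeck}, or \cite[Tables 1.2, 1.3]{GL}, the small modules are the following, up to graph automorphism:
\begin{itemize}
\item type $A_{n-1}$: $W$, $\wedge^2 W$ ($n \ge 3$), $\Sym^2 W$ ($n \ge 3$, $p \ne 2$), $\wedge^3 W$ ($6 \le n \le 8$);
\item types $B_\ell$, $D_\ell$: $W$, and the spin or half-spin module if $\dim W \le 14$;
\item type $C_\ell$ ($\ell \ge 3$): $W$, $L(\omega_2)$, and $L(\omega_3)$ if $\ell = 3$;
\item types $G_2$, $F_4$, $E_6$, $E_7$: the minimal module, for which $H^0(\la)$ has dimension $7$, $26$, $27$, $56$ respectively.
\end{itemize}

Since $E(L)/L = H^1(\gt, L)$, the next lemma is a statement about cohomology of the kind computed in \cite{Jantzen}. We give a direct proof.

\begin{lem} \label{H1}
Let $M$ be a layer whose socle $L = L(\la)$ is small or adjoint. Then $M$ embeds in $H^0(\la)$, except possibly in the following cases, up to graph automorphism.
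\begin{enumerate}
\item \label{H1.A1} Type $A_1$, $p = 3$, $L = W$. Here $\dim M \le 4$.
\item \label{H1.A} Type $A_{n-1}$, $p = 2$, $L = \wedge^2 W$. Here $M$ is $L$ or $\Gamma^2 W$, or else $n = 4$ and $M = E(L)$, which has dimension $14$ and contains $\Gamma^2 W$.
\item \label{H1.ad} $L$ is adjoint and the type and characteristic are $(A_2, 3)$, $(A_3, 2)$, $(D_4, 2)$, $(D_\ell, 2)$ with $\ell \ge 5$, or $(G_2, 2)$. Here $\dim M$ is at most $14$, $21$, $52$, $2\ell^2 + \ell$, $21$ respectively.
\item \label{H1.G2} Type $G_2$, $p = 2$, $\dim L = 6$. Here $\dim M \le \dim E(L) = 14$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $p > 0$. Set $(G_2, 2)$ aside for now. We list the nonzero $\nu = \mu + \alpha \in p\Lambda$ allowed by Lemma \ref{layer}\eqref{layer.wt}.

In types $B$, $C$, $D$ with $p$ odd, a nonzero $\mu + \alpha$ has a coordinate $\pm\frac12$, $\pm 1$, or $\pm 2$, so there are none. In types $G_2$ and $F_4$, every $\mu + \alpha$ is shorter than the nonzero elements of $p\Lambda$.

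Suppose $\Phi$ is simply laced and $L$ is small. In type $A_{n-1}$, the elements of $p\Lambda$ are those whose coordinates are all congruent mod $p$. This leaves $\pm 3\omega_1$ in case \eqref{H1.A1}, and in case \eqref{H1.A} the $2\eps_i$, together with the $-2\eps_i$ if $n = 4$. In type $D_\ell$, the elements of $2\Lambda$ are the integer vectors with all coordinates of one parity, and none occurs. In types $E_6$ and $E_7$, $\mu + \alpha$ is too short unless the type is $E_6$, $p = 2$, and $\langle \mu, \alpha^\vee \rangle = 1$; but then $\langle \mu + \alpha, \alpha^\vee \rangle$ is odd.

Suppose $\Phi$ is simply laced and $L$ is adjoint, with roots of square length $2$. No root lies in $p\Lambda$. So either $p = 2$ and $\nu$ is twice a root, or $\nu$ is a sum of two roots with inner product $0$ or $1$. In the last two cases $p = 2$, resp.\ $3$, and $\nu/p$ has square length $1$, resp.\ $2/3$. Such weights exist only in types $A_3$, $D_4$, $D_\ell$ ($\ell \ge 5$), resp.\ $A_2$, and they number $6$, $24$, $2\ell$, resp.\ $6$.

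In all the cases that remain, the $x_{\pm\alpha_i}$ generate $\gt$, so the weight space $M_\nu$ embeds in $\bigoplus_i (L_{\nu + \alpha_i} \oplus L_{\nu - \alpha_i})$. Taking $\nu$ dominant, we find $M_\nu = 0$ if $\nu$ is twice a root, and $\dim M_\nu \le 1$ for the other listed $\nu$. With Lemma \ref{layer}\eqref{layer.H0}, this proves the main assertion and \eqref{H1.A1}.

In \eqref{H1.A}, $\Gamma^2 W$ is a layer with socle $L$ and quotient $W^{[2]}$. For $n = 4$, so is $\Gamma^2 W^*$, with quotient $(W^*)^{[2]}$. By the multiplicity bound, $E(L)/L$ is $W^{[2]}$ for $n \ne 4$ and $W^{[2]} \oplus (W^*)^{[2]}$ for $n = 4$. The claim follows.

In \eqref{H1.ad}, suppose $v \in M_0$ is killed by all the $x_{\alpha_i}$. Then $x_{\alpha_i} x_{-\alpha_i} v = 0$. As $x_{\alpha_i}$ is injective on $L_{-\alpha_i}$, we get $x_{-\alpha_i} v = 0$ for all $i$, so $v = 0$. Thus $\dim M_0 \le \ell$, and $\dim M$ is at most $\dim G$ plus the number of weights counted above.

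Finally, for $(G_2, 2)$, $\g$ is isomorphic to $\fsl_4$ modulo its center \cite{Steinberg}. The irreducible restricted modules of dimensions $6$ and $14$ correspond to $\wedge^2 k^4$ and the adjoint module. So the upper bounds follow from type $A_3$. Equality holds in \eqref{H1.G2} because the center of $\fsl_4$ kills $\Gamma^2 k^4$ and $\Gamma^2 (k^4)^*$.
\end{proof}

\section{Type $A$} \label{A.sec}

\begin{lem} \label{A.rank}
Let $z$ be a nonscalar element of $\GL_n(k)$ or $\gl_n$. Let $d$ be the dimension of its class and $s$ the codimension of its largest eigenspace on $W$. Then
\[
ns \le d \le s(2n-s-1).
\]
Every eigenspace of $z$ has codimension at least $d/2$ in $\Gamma^2 W$ and at least $(n-2)d/(2n)$ in $\wedge^2 W$. For $n = 6$, $7$, $8$, every eigenspace has codimension at least $\frac25 d$, $\frac{11}{21} d$, $\frac{37}{56} d$ respectively in $\wedge^3 W$.
\end{lem}

\begin{proof}
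Let $n_1 \ge \cdots \ge n_m$ be the degrees of the invariant factors of $z$, so $m = n-s$. The centralizer of $z$ has dimension
\[
n^2 - d = \sum\nolimits_{i,j} \min(n_i, n_j) = \sum\nolimits_j (2j-1) n_j.
\]
This lies between $m^2 + s$ and $mn$, which gives the first claim.

View $\Gamma^2 W$ and $\wedge^2 W$ as the symmetric and the alternating bilinear forms on $W^*$. Write $W^* = \bigoplus U_j$, with $U_j$ cyclic of dimension $n_j$ and generator $w_j$. Let $f$ lie in a given eigenspace. For $i \le j$, the restriction of $f$ to $U_i \times U_j$ is determined by the linear form $f(w_i, \cdot)$ on $U_j$. So the eigenspace has dimension at most $\sum j n_j = (n^2 + n - d)/2$. In the alternating case we may subtract $m$, since $f(w_j, w_j) = 0$. The codimensions are therefore at least $d/2$ and $d/2 - s \ge (n-2)d/(2n)$.

For $\wedge^3 W$, shrink the last cyclic summand of $W$ by one dimension. This gives a $z$-stable hyperplane $W'$ on which the class of $z$ has dimension $d - 2s \ge (n-2)d/n$. The space $\wedge^3 W$ is an extension of $\wedge^2 W' \otimes (W/W')$ by $\wedge^3 W'$. For $n = 6$, $\wedge^3 W'$ is dual to $\wedge^2 W'$ up to a character. We obtain in turn the constants
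\[
\tfrac46 \left( \tfrac3{10} + \tfrac3{10} \right) = \tfrac25, \qquad
\tfrac57 \left( \tfrac25 + \tfrac13 \right) = \tfrac{11}{21}, \qquad
\tfrac68 \left( \tfrac{11}{21} + \tfrac5{14} \right) = \tfrac{37}{56}. \qedhere
\]
\end{proof}

The lemma applies to a witness $z$ for any group of type $A_{n-1}$. Indeed, group elements and nilpotent elements lift to $\SL_n$ and $\fsl_n$. For $z \in \tor$, choose a diagonal matrix in $\gl_n$ at which the roots take the same values as at $z$; on each of the modules in question, it acts as $z$ plus a scalar.

\begin{prop} \label{A.prop}
Statement \eqref{goal} holds if $G$ has type $A_{n-1}$ and all active composition factors of $X$ are small.
\end{prop}

\begin{proof}
Let $z$ be a witness, taken in $\g$ if $\g$ does not act generically freely.

\subsubsection*{Case $n = 2$}
Here $d(z) = 2$. If $z$ is semisimple, then $r_W(z) = 2$, so $X$ has only one layer and $\dim X \le \beta(G)$ by Lemma \ref{H1}. Otherwise, as $x_\alpha$ and $x_{-\alpha}$ generate $\g$, we have $\dim X \le 2 r_X(x_\alpha) \le 2 d^*(z)$. This is $2$ for nilpotent $z$ and $4$ for unipotent $z$.

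\subsubsection*{Case $n \ge 3$}
Up to graph automorphism, each layer is $W$, $\wedge^2 W$ ($n \ge 4$), $\Gamma^2 W$, $\wedge^3 W$ ($6 \le n \le 8$), or the $14$-dimensional layer of Lemma \ref{H1}\eqref{H1.A}.

For $n \ge 5$ we may assume that $z$ is not a transvection. Indeed, suppose $z = 1 + x$, where $x = w \otimes \phi$ with $\phi(w) = 0$. On $\wedge^i W$, the operator $z - 1$ is the action of $x \in \g$. For $f \in \Gamma^2 W$, put $y := f(\phi, \cdot) \in W$. Then
\[
xf = w \otimes y + y \otimes w, \qquad (z-1)f = xf + \phi(y)\, w \otimes w.
\]
If $(z-1)f = 0$, then contracting with $\phi$ gives $\phi(y) = 0$, so $xf = 0$. Thus $X^z \subseteq X^x$, and we may replace $z$ by the witness $x$.

Suppose $M = W$ is a layer, so $G = \SL_n$. Then \eqref{ratio} holds with $b = n(2n-3)$ unless $z$ is a transvection. For $s \ge 2$ this follows from Lemma \ref{A.rank}. For $s = 1$ we have $d(z) = 2n-2$; a semisimple $z$ has $r_W(z) \ge 2$, and a nilpotent $z$ has $d^*(z) = 2n-3$. For a transvection, \eqref{ratio} holds with $b = n(2n-2)$, which is $12$ for $n = 3$ and $24$ for $n = 4$.

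For the other layers, Lemma \ref{A.rank} gives \eqref{ratio} with these values of $b$:
\[
\begin{array}{c|cccc}
M & \wedge^2 W & \Gamma^2 W & \text{$14$-dimensional} & \wedge^3 W \ (n = 6,7,8) \\ \hline
b & n^2(n-1)/(n-2) & n(n+1) & 28 & 50,\ 67,\ 85
\end{array}
\]
All of the values are at most $\beta'(G)$, which equals $n(2n-3)$ for $n \ge 5$. So $\dim X \le \beta'(G)$.

It remains to treat $\g$ when $n = 3$ and $p \ne 2, 3$. The layers have dimension $3$ or $6$, and as $z \in \g$ they satisfy \eqref{ratio} with $b = 9$ and $b = 12$ respectively. So $\dim X \le 9$ unless $X$ is a sum of two $6$-dimensional layers. In that case a generic vector of the first has stabilizer $\so_3$, which acts generically freely on the second, because no nonzero skew-symmetric matrix commutes with a generic diagonal matrix.
\end{proof}

\section{Type $C$} \label{C.sec}

In this section and the next, $N := \dim W$. For the unipotent and nilpotent classes of the classical groups, their dimensions, and their closures, see \cite{LS} and \cite{Spaltenstein}. All of the classes that we meet have even dimension.

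\begin{lem} \label{natural}
Let $z$ be noncentral and of one of the two kinds in Section \ref{key.sec}, and put $r := r_W(z)$.
\begin{enumerate}
\item \label{natural.sp} If $W$ is symplectic and $z$ is not a transvection, then $d^*(z) \le (N-1)r$.
\item \label{natural.so} If $W$ is orthogonal, then $d(z) \le (N-2)r$.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace $z$ by its image in $\Sp(W)$ or $\SO(W)$, or in its Lie algebra. Identify that Lie algebra with the symmetric, resp.\ alternating, bilinear forms on $W$. The image of $z - 1$ (of $z$, if $z$ is in the Lie algebra) is $(W^z)^\perp$. So the space in Lemma \ref{tangent} consists of the forms that vanish on $W^z \times W^z$, and
\[
d(z) \le r \left( N - \tfrac{r-1}2 \right), \quad \text{resp.} \quad d(z) \le r \left( N - \tfrac{r+1}2 \right).
\]
This proves both claims for $r \ge 3$, and also for $r = 2$ because $d(z)$ is even. In the orthogonal case $r$ is even. In the symplectic case, $r = 1$ forces $z$ to be nilpotent, so $d^*(z) \le N - 1$.
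\end{proof}

Here and in Section \ref{ex.sec} we use the following generic stabilizers of irreducible modules. The groups of points are in \cite[Tables 1.2, 1.3]{GL}, and the group schemes are smooth by \cite[Th.~1.2]{GG4}.
\begin{equation} \label{sgp}
\begin{array}{c|c|c|l}
G & p & \text{dimension} & \text{generic stabilizer} \\ \hline
\Sp_6 & \ne 2 & 14 \ (\la = \omega_3) & \SL_3 \text{ (derived group of a Levi)} \\
G_2 & \ne 2 & 7 & \SL_3 \\
F_4 & \text{any} & 26 \ (25 \text{ if } p = 3) & \Spin_8 \ (\Spin_8.3 \text{ if } p = 3) \\
E_6 & \text{any} & 27 & F_4 \\
E_7 & \text{any} & 56 & E_6 \ (E_6.2 \text{ if } p = 2)
\end{array}
\end{equation}

\begin{prop} \label{C.prop}
Statement \eqref{goal} holds if $G$ has type $C_\ell$ with $\ell \ge 2$ and all active composition factors of $X$ are small.
\end{prop}

\begin{proof}
Suppose first that $\ell = 3$, that $L(\omega_3)$ is a layer, and that $\dim X > 30$. The other layers have total dimension at least $17$. On restriction to the subgroup $\SL_3$ in \eqref{sgp}, the active composition factors of $W$, $L(\omega_2)$, and $L(\omega_3)$ have total dimension $6$, at least $13$, and $12$. So the other layers contribute at least $18 > 2 \dim \SL_3$. They are faithful for $\SL_3$, so $X$ is generically free by Theorem \ref{MT.ss}.

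We may therefore assume that each layer is $W$ or lies in $H^0(\omega_2)$. Let $z$ be a witness. For a long root $\alpha$, all weights $\mu$ of $X$ have $|\langle \mu, \alpha^\vee \rangle| \le 1$, so $u_\alpha(1) = 1 + x_\alpha$ on $X$. Hence we may assume that $z$ is not a transvection. By Lemma \ref{natural}\eqref{natural.sp}, $W$ satisfies \eqref{ratio} with $b = N(N-1)$. If $\ell = 2$, the other possible layer is the $5$-dimensional orthogonal module, which satisfies \eqref{ratio} with $b = 15 = \beta(G)$, and we are done.

Let $\ell \ge 3$, so $\beta(G) = N(N-1) > 2 \dim H^0(\omega_2)$. It suffices to prove $r \ge d/2$, where $r := r_{L(\omega_2)}(z)$ and $d := d(z)$. The nonzero weights of $L(\omega_2)$ are the short roots.

\subsubsection*{Semisimple case}
Let $I$ be the set of $i$ such that $2\eps_i$ does not vanish. For each pair $\{i,j\}$ meeting $I$, at least two of the roots $\pm\eps_i \pm \eps_j$ do not vanish. As $\ell \ge 3$, there are at least $|I|$ such pairs. So at least half of the nonvanishing roots are short.

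\subsubsection*{Unipotent or nilpotent case}
The root strings of weights show that a long root element has $r \ge N-2$, which suffices as $d = N$. They also show that a short root element has $r \ge 2N-6$. Every other nontrivial class has a short root element in its closure, so we may assume $d > 4N - 12$.

Let $o$ be the number of Jordan blocks of odd size of $z$ on $W$. The centralizers of $z$ in $\GL_N$ and $\Sp_N$ are smooth, of dimensions $m$ and $(m+o)/2$ for some $m$. Since $\gl_N \cong \mathfrak{sp}_N \oplus \wedge^2 W$, we get $r_{\wedge^2 W}(z) = d - N + o$. The module $L(\omega_2)$ is a hyperplane in $\wedge^2 W$, taken modulo at most a line, so $r \ge d - N + o - 2$. This suffices if $d \ge 2N + 4$. The only case left is $N = 6$, $d = 14$. There the partition is $(4,1,1)$ or $(3,3)$, so $o = 2$ and $r \ge 8$.
\end{proof}

\section{Types $B$ and $D$} \label{BD.sec}

\begin{prop} \label{BD.prop}
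Statement \eqref{goal} holds if $G$ has type $B_\ell$ or $D_\ell$ with $N \ge 7$ and all active composition factors of $X$ are small.
\end{prop}

\begin{proof}
By Lemma \ref{H1} the layers are irreducible. For a witness $z$, we verify \eqref{ratio} with $b = N(N-2) \le \beta(G)$. For $W$ this is Lemma \ref{natural}\eqref{natural.so}. So let $M$ be a spin or half-spin module, and put $\theta := r_M(z)/\dim M$ and $d := d(z)$. We need $d \le \theta N(N-2)$.

Now $2|\Phi|$ equals $N(N-2)$ in type $D$ and $N(N-2) + 1$ in type $B$. So $\theta \ge 1/2$ suffices unless the type is $B$ and $z$ is regular, and then $\theta \ge 3/4$ suffices.

\subsubsection*{Semisimple case}
In type $D$, count the ordered pairs of weights of $M$ whose difference is a nonvanishing root. There are $d \dim M/4$ of them, and each includes a nonvanishing weight. A given weight occurs in at most $|\Phi|/2$ of them. Hence $d \le 2|\Phi| \theta$, as required.

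In type $B$, some short root $\eps_i$ does not vanish. The weights of $M$ fall into pairs with difference $\eps_i$, so $\theta \ge 1/2$. If $z$ is regular, divide the weights into quadruples that agree outside the first two coordinates. Any two weights in a quadruple differ by a root, so $\theta \ge 3/4$.

\subsubsection*{Unipotent or nilpotent case}
Suppose first that the image of $z - 1$, resp.\ $z$, on $W$ is totally singular, of dimension $2a$. Then $d = 2a(N-2a-1)$. The closure of $z^G$ contains a long root element, so $\theta \ge 1/4$. This suffices unless $N = 4a+1$. In that case $p \ne 2$ and $a \ge 2$, so the closure contains an element with partition $(2^4)$ in a subgroup of type $D_4$. Such an element has $r = 2$ on one half-spin module of $D_4$ and $r = 4$ on the other. So $\theta \ge 3/8$, which suffices because $d = (N-1)^2/4$.

Otherwise, the closure of $z^G$ contains a regular element of a Levi subgroup (or subalgebra) of type $B_1$ or $D_2$. For $p \ne 2$, this is because the partition of $z$ dominates $(3, 1^{N-3})$. For $p = 2$, it is because $z$, being an involution or of square zero, acts as a regular element of $\SO_4$ or $\so_4$ on an orthogonal summand of $W$. The composition factors of $M$ for this Levi subgroup are $2$-dimensional, so $\theta \ge 1/2$. If $z$ is regular in type $B$, the closure also contains a regular element of a Levi of type $B_2$. The composition factors are then $4$-dimensional, each with one Jordan block, so $\theta \ge 3/4$.
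\end{proof}

\section{Exceptional types} \label{ex.sec}

\begin{lem} \label{chain}
The following modules are generically free: three copies of the minimal module for $G_2$ ($p \ne 2$), for $F_4$ (any $p$), or for $E_7$; and any sum of four $27$-dimensional active modules for $E_6$.
\end{lem}

\begin{proof}
In each case we show that the stabilizer $H$ in \eqref{sgp} of a generic vector in the first summand acts generically freely on the rest.

For $G_2$, the rest contains two copies of $k^3 \oplus (k^3)^*$. The generic stabilizer in $\SL_3$ on one copy is $\SL_2$, which acts generically freely on the other.

For $F_4$, the rest has as a summand two copies of each of the three $8$-dimensional modules of $\Spin_8$. The two copies of one of them cut the stabilizer down to $\Spin_6 = \SL_4$. The others contain four copies of $k^4$, on which $\SL_4$ acts generically freely. An element of $H$ outside $\Spin_8$ permutes the three modules cyclically, so its fixed space has codimension at least $32 > \dim H$. Hence a generic vector is fixed by no such element.

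For $E_6$, each remaining summand has the minimal module of $H = F_4$ as a composition factor. Apply the previous case and Proposition \ref{gr}.

For $E_7$, the minimal module restricts to $E_6$ as the sum of a fixed plane and two $27$-dimensional modules. The pointwise stabilizer of the plane is $E_6$. As $H/E_6$ is finite, a generic vector of the plane has stabilizer $E_6$ in $H$, and the case of $E_6$ applies.
\end{proof}

\begin{prop} \label{ex.prop}
Statement \eqref{goal} holds if $G$ has exceptional type and all active composition factors of $X$ are small.
\end{prop}

\begin{proof}
Apart from $(G_2, 2)$, a layer has dimension at most $7$, $26$, $27$, $56$ in types $G_2$, $F_4$, $E_6$, $E_7$. If $\dim X > \beta(G)$, there are at least $3$, $3$, $4$, $3$ layers. Then $X$ is generically free by Lemma \ref{chain} and Proposition \ref{gr}.

Let $G$ have type $G_2$ with $p = 2$, and suppose $\dim X > 28$. By Lemma \ref{H1}\eqref{H1.G2}, the $6$-dimensional module $L$ occurs at least three times in $X$. Four long root elements generate $\g$ \cite[Prop.~11.4]{GG1}, so a long root element $x$ has $r_X(x) \ge \frac14 \dim X > 7$. We show that there is no witness $z$.

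If $z$ is semisimple, then four or six of the short roots, which are the weights of $L$, do not vanish. Correspondingly $d(z) \le 10$ or $d(z) \le 12$, so $3 r_L(z) > d(z)$.

Suppose $z^{[2]} = 0$. Identify $\g$ with $\fsl_4$ modulo scalars. After adding a scalar, a lift of $z$ has square zero. Such matrices form a variety of dimension $8$, so $d^*(z) \le 7$. On the other hand, $x$ is in the closure of $z^G$ \cite[Lemma 11.2]{GG1}, so $r_X(z) > 7$.

Finally, an involution is a long or a short root element. In the first case $d(z) = 6 < r_X(x) \le r_X(z)$. In the second, $d(z) = 8$ and $r_L(z) = 3$, so $r_X(z) \ge 9$.
\end{proof}

\section{Large and adjoint composition factors} \label{large.sec}

We recall the classification in \cite[Table 1.1]{GL}, \cite[Th.~A]{GG2}, and \cite[Th.~A]{GG3}. Let $L$ be large, and let $H$ be the stabilizer of a generic vector in the image of $G$ in $\GL(L)$. Then $H$ is finite and $\Lie(H)$ is toral. Moreover $H = 1$ unless, up to graph automorphism, $L$ is in one of the following lists, where $q > 1$ is a power of $p$.
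\begin{enumerate}
\item[(I)] $\Lie(H) \ne 0$: $\wedge^4 k^8$ and the half-spin module of $D_8$ for $p = 2$; $\wedge^3 k^9$ and the $40$-dimensional $L(\omega_3)$ of $C_4$ for $p = 3$; the $12$-dimensional $L(\omega_1 + \omega_2)$ of $B_2$ for $p = 5$; and $\wedge^2 W \otimes W^{[q]}$ for $A_3$ with $q > 2$.
\item[(II)] $\Lie(H) = 0$, in suitable characteristics: $\Sym^3 k^2$; $\Sym^4 k^2$; $\Sym^3 k^3$; $L(\omega_1 + \omega_2)$ for $A_3$; $L(2\omega_1)$ for $\SO_N$ with $N \ge 5$; $L(\omega_4)$ for $C_4$; $\wedge^4 k^8$; $\wedge^3 k^9$; the half-spin module of $D_8$; and $W \otimes W^{[q]}$ and $W \otimes (W^*)^{[q]}$ in type $A$.
\end{enumerate}
A finite group or a toral algebra acting on a vector space has generic stabilizer equal to the kernel of the action, and so does a torus. We combine this with Corollary \ref{gr.cor}, applied to the semisimplification of $X$.

\begin{prop} \label{large.prop}
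Statement \eqref{goal} holds if $X$ has a large composition factor $L = L(\la)$.
\end{prop}

\begin{proof}
Types $A_1$ and $A_2$ do not occur in (I), so in those types $\g$ acts generically freely on $X$. Suppose $G$ does not act generically freely on $X$. Then $L$ is in (I) or (II).

In case (II), any other nontrivial composition factor would make $X$ generically free. So $X$ is a single layer, and it embeds in $H^0(\la)$ by Lemma \ref{layer}\eqref{layer.H0}. Apart from the tensor products, the values of $\dim H^0(\la)$ are, in order,
\[
4,\ 5,\ 10,\ 20,\ \tbinom{N+1}{2} - 1,\ 42,\ 70,\ 84,\ 128,
\]
each at most $\beta'(G)$. For the tensor products, Lemma \ref{layer}\eqref{layer.wt} gives $X = L$ unless some root is a weight of $L$, and $\dim L = (\ell+1)^2 \le \beta'(G)$. A root is a weight only for $\la = 4\omega_1$ in type $A_1$ and $\la = 3\omega_1$ in type $A_2$, where $\dim H^0(\la)$ is $5$ and $10$.

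In case (I), any other active factor would make $X$ generically free, so again $X$ is a single layer. Except for the last entry of (I) with $p = 2$, no sum of a weight of $L$ and a short root lies in $p\Lambda$; one sees this from coordinates, as in Lemma \ref{H1}. Then $X = L$, and $\dim L \le \beta(G)$.

In the remaining case $E(L) = E(\wedge^2 W) \otimes W^{[q]}$. As $q > 2$, the quotient $E(L)/L$ is a sum of two nonisomorphic irreducible modules. So if $X \ne L$, then $X$ contains $\Gamma^2 W \otimes W^{[q]}$ or $\Gamma^2 W^* \otimes W^{[q]}$. Triangularizing a witness $z$ on the second factor and applying Lemma \ref{A.rank}, we get $r_X(z) \ge 4 \cdot d(z)/2$, which is impossible. Thus $\dim X = 24$.
\end{proof}

\begin{prop} \label{ad.prop}
Statement \eqref{goal} holds if $X$ has an adjoint composition factor $L$ and no large one.
\end{prop}

\begin{proof}
If $X$ is a single layer, then $\dim X \le \beta(G)$ by Lemma \ref{H1}. So let $L' = L(\la')$ be a second active factor. For generic $v \in L$ we have, after conjugating, $\g_v = \tor$ \cite[Example 3.4]{GG1} and $T(k) \subseteq G_v(k) \subseteq N_G(T)(k)$. Hence the generic stabilizer on $L \oplus L'$ is central in $\g$ and finite in $G(k)$. In particular, $\g$ acts generically freely on $X$.

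Suppose $G$ does not. Then $X$ has no third nontrivial composition factor, so by Lemma \ref{layer}\eqref{layer.H0},
\[
\dim X \le \dim G + \dim H^0(\la').
\]
Also $G_v(k) \ne T(k)$. By \cite[Tables 1.2, 1.3]{GL}, this forces type $A_2$ with $p = 3$, or type $A_3$, $D_\ell$, $G_2$, $E_7$, or $E_8$ with $p = 2$. The displayed bound is at most $\beta(G)$ in type $G_2$, and also in types $A_2$, $A_3$, $D_\ell$ when $L'$ is small.

In the cases left, $\Phi$ is simply laced, $\ell \ge 2$, and $L'$ is adjoint or is the minimal module of $E_7$. Let $g \in N_G(T)(k)$ lie outside $T$. The weights fixed by $g$ are all orthogonal to some root $\alpha$, and $r_{L'}(g)$ is at least half the number of weights that $g$ moves. The number of weights of $L'$ not orthogonal to $\alpha$ is $4h - 6$, for $h$ the Coxeter number, resp.\ $24$. So $r_{L'}(g) > \ell = \dim N_G(T)$, and no such $g$ fixes a generic vector of $L'$. Then $X$ is generically free, a contradiction.
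\end{proof}

\section{Examples attaining the bounds} \label{eg.sec}

Every module $X$ in this section has $X^{[\g,\g]} = 0$. In the first four examples, $\g_v \ne \ker \mathrm{d}\rho$ for generic $v \in X$.

\begin{eg}[natural modules] \label{eg.nat}
For $\SL_n$ with $n \ge 3$, take $n-1$ copies of $W$ and $n-2$ copies of $W^*$, so $\dim X = n(2n-3)$. The $n-1$ vectors are killed by some nonzero $\phi \in W^*$. The $n-2$ linear forms and $\phi$ kill some nonzero $w \in W$. Then $w \otimes \phi \in \fsl_n$ lies in the stabilizer.

For $\Sp_N$ with $N \ge 2$, take $N-1$ copies of $W$, as in \cite[\S1]{BGG2}. Any $N-1$ vectors are orthogonal to some $w \ne 0$, so they are killed by $y \mapsto (y,w)w$. For $\SO_N$, take $N-2$ copies of $W$; the generic stabilizer is $\SO_2$. The last two modules have dimensions $N(N-1)$ and $N(N-2)$.
\end{eg}

\begin{eg}[exceptional types] \label{eg.ex}
For $G$ adjoint of type $G_2$, $F_4$, $E_7$, or $E_8$, take $X = \g$; each $v$ lies in $\g_v$. For $E_6$, take three copies of the minimal module. If $p = 0$, the first two vectors have stabilizer $\Spin_8$ by \eqref{sgp}, and its orbits in the third copy have dimension at most $24$. So $\dim \g_v \ge 4$, and this inequality persists on reduction mod $p$.
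\end{eg}

\begin{eg}[layers] \label{eg.layer}
If $G$ is simply connected and $X$ is a sum of layers, then $\g v$ lies in the socle of $X$. In each of the following cases the socle has smaller dimension than $\mathrm{d}\rho(\g)$.
\[
\begin{array}{cc|c|ccc}
G & p & X & \dim X & \text{dim.\ of socle} & \dim \mathrm{d}\rho(\g) \\ \hline
\SL_2 & 3 & H^0(3\omega_1)^* & 4 & 2 & 3 \\
\SL_3 & 2 & (\Gamma^2 W)^{\oplus 2} & 12 & 6 & 8 \\
\SL_4 & 2 & E(\wedge^2 W)^{\oplus 2} & 28 & 12 & 14 \\
G_2 & 2 & E(L(\omega_1))^{\oplus 2} & 28 & 12 & 14
\end{array}
\]
\end{eg}

\begin{eg}[short root subgroups] \label{eg.short}
Let $H$ be $G_2$ with $p = 3$ or $F_4$ with $p = 2$. Its short root subgroups generate a subgroup $G$ of type $A_2$, resp.\ $D_4$, and $\n := [\g,\g]$ is the only nonzero proper ideal of $X := \Lie(H)$; see \cite{GG3}. The centralizer of $\n$ is an ideal not containing $\n$, so $X^{\n} = 0$. A generic $v \in X$ lies in $\Lie(T')$ for some maximal torus $T'$ of $H$, so it is killed by $\n \cap \Lie(T') \ne 0$. Here $\g$ acts faithfully, and $\dim X$ is $14$, resp.\ $52$.
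\end{eg}

\begin{eg}[finite stabilizers] \label{eg.finite}
In the following cases $G_v(k)$ is not central for generic $v$. For $\SL_2$ with $p \ne 2$, take the $5$-dimensional space of binary quartics; a generic quartic is equivalent to an even one, which is fixed by a diagonal element of order $4$. For $\SL_2$ with $p = 2$, take $W \otimes W^{[2]}$ \cite[Table 1.1]{GL}. For $\SL_3$ with $p \ne 2$, take the $12$-dimensional space of pairs of quadratic forms; a generic pair can be diagonalized simultaneously.
\end{eg}

\section{Proof of Theorem \ref{MT}}

\begin{proof}[Proof of Theorem \ref{MT}]
Propositions \ref{A.prop}, \ref{C.prop}, \ref{BD.prop}, \ref{ex.prop}, \ref{large.prop}, and \ref{ad.prop} establish \eqref{goal} for every faithful $X$ with $X^{[\g,\g]} = 0$, except in type $A_1$ with $p = 2$. We treat that case now.

For $\PGL_2$, the algebra $[\g,\g]$ is spanned by two commuting nilpotent elements, so $X = 0$. For $\SL_2$ we have $[\g,\g] = \tor$, so all weights of $X$ are odd and each composition factor has the form $W \otimes Y^{[2]}$. A witness $z$ therefore has $r_X(z) \ge \frac12 \dim X$, whence $\dim X \le 2d^*(z) \le 4$. A witness in $\g$ is nilpotent, because $\tor$ is central, and then $\dim X \le 2$. So \eqref{goal} holds here too.

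Now let $V$ and $X$ be as in \eqref{MT.lie} or \eqref{MT.gp}. The kernels of $G$ on $X$ and on $V$ are central. Replacing $G$ by its image in $\GL(V)$, we may assume that $V$ is faithful. Apply \eqref{goal} to the image of $G$ in $\GL(X)$. It shows that the stabilizer in $\g$, resp.\ $G$, of a generic vector of $X$ is central. Since $X$ is a summand of the graded module of a chain of submodules of $V$, Corollary \ref{gr.cor} gives \eqref{MT.lie} and \eqref{MT.gp}.

For \eqref{MT.sharp}, Examples \ref{eg.nat} and \ref{eg.ex} attain the general values in Table \ref{main.table}, where we use $\SO_3$ for type $A_1$ and $\SO_6$ for type $A_3$. The exceptional values are attained by $\Sp_2$ in Example \ref{eg.nat} and by Examples \ref{eg.layer} and \ref{eg.short}. The same modules serve for $\beta'(G)$ when $\beta'(G) = \beta(G)$, and Example \ref{eg.finite} covers the other cases.
\end{proof}

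\begin{proof}[Proof of Corollary \ref{two}]
In every case $\beta(G) \le \beta'(G) \le 2 \dim G$, with equality throughout for $G_2$ in characteristic $2$. In type $A_\ell$, the ratio $\beta(G)/\dim G$ tends to $2$ as $\ell \to \infty$, for every $p$.
\end{proof}

\end{document}
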